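\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\OPT}{OPT}

\title{Constant-Factor Approximations for the Asymmetric Many-visits Multiple TSP and Constrained Cycle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc Asymmetric Many-visits Multiple TSP}, we have $n$ cities with asymmetric metric costs, a request $r(v)$ for each city, and a set of depots. Every depot has a salesman who must return to it. Together, the salesmen have to visit each city $v$ exactly $r(v)$ times at minimum total cost.

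We give a constant-factor approximation for any number of depots, in time polynomial in $n$ and the logarithm of the requests. This is one case of a general theorem. The constrained forest problems of Goemans and Williamson, defined by proper or by downward monotone functions, keep a constant approximation ratio when the forest is replaced by closed walks in an asymmetric metric. In particular, the ratio for the asymmetric {\sc Steiner Multicycle} problem drops from $O(\log n)$ to $O(1)$.

The main component is a rounding theorem. At a constant factor in cost, every fractional circulation can be replaced by an integral one that connects all pairs of vertices whose local connectivity was at least one.

For $m$ salesmen who travel from $s$ to $t$, we find at most $(1+\eps)m$ walks whose cost is $O(1/\eps)$ times the optimum for $m$ walks. This removes the factor $\log n$ from a result of Friggstad.
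\end{abstract}

\section{Introduction}

The asymmetric traveling salesman problem (ATSP) asks for a cheapest closed walk through $n$ cities, where the cost of going from $u$ to $v$ may differ from the cost of coming back. Frieze, Galbiati and Maffioli~\cite{FGM} gave a $\log_2 n$-approximation in 1982, and the first constant ratio is due to Svensson, Tarnawski and V\'egh~\cite{STV}. Traub and Vygen~\cite{TV} lowered the constant to $22+\eps$, and Vygen~\cite{Vygen} recently brought it below $15$. The path version with a single salesman is now known to be essentially no harder~\cite{Li}.

In the many-visits setting, each city $v$ has a request $r(v)$, written in binary. B\'erczi, Mnich and Vincze~\cite{BMV} gave a $3/2$-approximation for the symmetric {\sc Many-visits Path TSP}. They also observed that a constant ratio for ATSP carries over to one salesman with many visits. Later work treated several salesmen, with symmetric costs~\cite{BMV2,PS}.

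The application behind this line of work is scheduling with sequence-dependent setup times. Cities are job classes, requests are the sizes of the classes, and salesmen are machines. Setup times are rarely symmetric, and there is usually more than one machine. It is therefore natural to ask whether a constant ratio survives when both features are present.

With symmetric costs, one obtains a constant ratio by computing a suitable forest and doubling it. Goemans and Williamson~\cite{GW94,GW95} showed how to find such forests for two broad classes of connectivity requirements. With asymmetric costs nothing can be doubled, and much less is known. In the {\sc Steiner Multicycle} problem, each of several given sets of cities has to lie on a common cycle. Fernandes, Lintzmayer and Moura~\cite{FLM} gave an $O(\log n)$-approximation for its asymmetric version. For $k$ salesmen with prescribed endpoints, Christalla and Traub~\cite{CT} obtained an $O(k)$-approximation in time $n^{O(k)}$. For $m$ salesmen who all travel from $s$ to $t$, Friggstad, Salavatipour and Svitkina~\cite{FSS} proved an LP-relative ratio of $O(m\log n)$. Friggstad~\cite{Friggstad} achieved $O(\eps^{-1}\log n)$ with $(1+\eps)m$ salesmen.

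The obvious reductions to ATSP fail. If the depots are merged, a salesman may end at the wrong depot, and the way home can be arbitrarily expensive. If one tour is computed for each group of cities, then many groups may rely on the same part of the LP solution, and that part is paid for many times.

\subsection*{Our results}

We are given a set $V$ of $n$ vertices and costs $c(uv)\in\mathbb Z_{\ge0}$ for all ordered pairs, loops included. The costs satisfy $c(uw)\le c(uv)+c(vw)$ for all $u,v,w$. In the {\sc Many-visits Constrained Cycle Cover} problem, we also have requests $r:V\to\mathbb Z_{\ge0}$ and an oracle for a function $f:2^V\to\{0,1\}$ with $f(\emptyset)=f(V)=0$. We seek a cheapest collection of closed walks that visits each $v$ at least $r(v)$ times and enters every set $U$ with $f(U)=1$. A solution is given by its arc multiplicities. Following~\cite{GW94,GW95}, we call $f$
\begin{itemize}
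\item \emph{proper} if $f(U)=f(V\setminus U)$ for all $U$, and $f(U\cup W)\le\max\{f(U),f(W)\}$ for disjoint $U,W$;
\item \emph{downward monotone} if $f(W)\le f(U)$ whenever $\emptyset\ne U\subseteq W$.
\end{itemize}
Throughout, $\alpha$ is the ratio of an LP-relative algorithm for ATSP (Theorem~\ref{thm:atsp}); one may take $\alpha=15$.

\begin{theorem}\label{thm:main}
{\sc Many-visits Constrained Cycle Cover} has a $(24\alpha+1)$-approximation if $f$ is proper, and a $(96\alpha+3)$-approximation if $f$ is downward monotone. The algorithms run in time polynomial in the binary size of the input. They visit each $v$ with $r(v)\ge1$ exactly $r(v)$ times.
\end{theorem}

\begin{corollary}\label{cor:main}
The following problems with asymmetric metric costs have constant-factor approximations, also with many visits: the multiple TSP with any number of depots, {\sc Steiner Multicycle}, and covering the cities by closed walks that each contain at least a given number of different cities.
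\end{corollary}

To our knowledge, no ratio $o(\log n)$ was known for any of these problems in general, even with single visits.

Theorem~\ref{thm:main} rests on a statement about circulations. We write $x^-(U)$ for the total $x$-value of the arcs entering $U$. A set \emph{splits} a class of a partition if it contains some, but not all, of its vertices.

\begin{theorem}\label{thm:round}
Let $\cA$ be a partition of $V$, and let $x$ be a circulation with $x^-(U)\ge1$ for every set $U$ that splits a class of $\cA$. In polynomial time one can find closed walks of total cost at most $24\alpha\cdot c(x)$ such that each class lies on one of them.
\end{theorem}

With a single class, this is the LP-relative guarantee for ATSP, up to the factor $24$. To handle many classes, we repeatedly take a minimal set $R$ with little flow across its boundary and weaken the requirements inside $R$. The resulting decrease of the LP value bounds the dual variables inside $R$, and these pay for the tours in $R$. No part of $c(x)$ is charged twice.

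The same way of bounding dual variables gives a result for open walks.

\begin{theorem}\label{thm:paths}
Let $x$ be an $s$-$t$-flow of integer value $m\ge1$ in which no arc enters $s$ or leaves $t$. Suppose that $x^-(U)\ge1$ for all nonempty $U\subseteq V\setminus\{s,t\}$. For every $\eps\in(0,1]$, one can find in polynomial time between $m$ and $(1+\eps)m$ walks from $s$ to $t$ that together visit all vertices and cost at most $(9\alpha+63)\,c(x)/\eps$.
\end{theorem}

Any $m$ paths from $s$ to $t$ that cover $V$ define such a flow, so this improves Friggstad's bound~\cite{Friggstad} by a factor $\log n$. We do not obtain a constant ratio with exactly $m$ open walks; choosing $\eps<1/m$ only gives $O(m)$.

\section{Preliminaries}

\paragraph{Basic notation.}
All vectors are nonnegative and rational. We write $c(x)=\sum_e c(e)x_e$, and $\delta(U)$ for the set of arcs with exactly one end in $U$. If $x$ satisfies flow conservation at all vertices of $U$, then $x^-(U)=\frac12x(\delta(U))$. For a circulation $x$, let $\lambda_x(u,v)$ be the minimum of $x^-(U)$ over the sets $U$ that separate $u$ from $v$.

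A single vertex counts as a closed walk of cost $0$. By the triangle inequality, any collection of closed walks can be shortcut to vertex-disjoint cycles with the same connected components, at no extra cost. The number of times a closed walk $W$ enters a set $U$ is denoted by $e_U(W)$. A set $U$ is \emph{strong} in a digraph $D$ if $D[U]$ is strongly connected.

A set function $g$ is \emph{skew-supermodular} if all $U,W$ satisfy
\[
g(U)+g(W)\le\max\{g(U\cap W)+g(U\cup W),\ g(U\setminus W)+g(W\setminus U)\}.
\]
The standard example is the largest of given symmetric pairwise requirements across the cut defined by $U$.

\paragraph{Known results.}
We use the following three theorems.

\begin{theorem}[\cite{STV,TV,Vygen}]\label{thm:atsp}
There is a constant $\alpha\le15$ and a polynomial-time algorithm that, given a circulation $x$ with $x^-(U)\ge1$ for all $\emptyset\ne U\subsetneq V$, finds a cycle through $V$ of cost at most $\alpha\cdot c(x)$.
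\end{theorem}

For $R\subsetneq V$, a \emph{link} is a walk whose ends lie outside $R$ and whose inner vertices, if any, lie in $R$.

\begin{theorem}[Splitting off; Frank~\cite{Frank}, Jackson~\cite{Jackson}]\label{thm:split}
Every circulation $y$ is a nonnegative combination of links and of closed walks inside $R$ with the following property. Replacing each link by the arc between its ends gives a circulation $x'$ on $V\setminus R$ with $\lambda_{x'}(u,v)=\lambda_y(u,v)$ for all $u,v\notin R$.
\end{theorem}

The circulation $x'$ is computable in polynomial time: at each vertex of $R$, split off every pair of arcs as far as the connectivities allow. A common denominator of $y$ is also one of $x'$, and $c(x')\le c(y)$.

\begin{theorem}[Uncrossing; Hirai and Pap~\cite{HP}]\label{thm:uncross}
Let $g$ be skew-supermodular on the subsets of some $V'\subsetneq V$, and let $z\ge0$ be given on a list of such subsets. In polynomial time, $z$ can be replaced by a vector with laminar support, without decreasing $\sum_Ug(U)z_U$ and without increasing $\sum_{U:e\in\delta(U)}z_U$ for any arc $e$.
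\end{theorem}

\paragraph{Tours from dual solutions.}
In the next two lemmas, $y$ is a vector that satisfies flow conservation at the vertices of the sets considered, and $D$ is its support. The lemmas adapt the strongly laminar families and nice paths of Traub and Vygen~\cite{TV}, which build on~\cite{STV}.

\begin{lemma}\label{lem:strong}
Let $L'$ be a strong component of $D[L]$ with $y^-(L')\ge y^-(L)$. Then $y^-(L')=y^-(L)$, and $e_{L'}(W)\ge e_L(W)$ for every closed walk $W$ in $D$.
\end{lemma}

\begin{proof}
Contract the strong components of $D[L]$. Then $y$ becomes an acyclic flow of value $y^-(L)$ from the arcs entering $L$ to the arcs leaving $L$. The node $L'$ carries at most this value, so equality holds. Suppose that some passage of $W$ through $L$ avoids $L'$. We could start a path decomposition of the flow with this passage, and then $L'$ would carry less than $y^-(L)$, a contradiction.
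\end{proof}

\begin{lemma}\label{lem:tour}
Let $S$ be strong in $D$. Let $\cL$ be a laminar family of strong subsets of $S$, with weights $z_L\ge0$ of sum $z(S)$.
\begin{enumerate}
\item[(a)] For all $a,b\in S$, there is an $a$-$b$-path in $D[S]$ that enters each $L\in\cL$ at most once.
\item[(b)] Suppose that $c(W)\le\sum_Lz_Le_L(W)$ for all closed walks $W$ in $D[S]$. Suppose also that $y^-(L)\le\varphi$ for all $L\in\cL\cup\{S\}$, and $y^-(U)\ge\eta>0$ for all $\emptyset\ne U\subsetneq S$. Then a cycle through $S$ of cost at most $3\alpha(\varphi/\eta)z(S)$ can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start with any path, and process the sets $L$ from large to small. Replace the part between the first and the last vertex in $L$ by a path inside $L$. Afterwards the vertices in $L$ are consecutive, and by laminarity the later steps preserve this.

(b) Fix $o\in S$ and start with the restriction of $y$ to $D[S]$. For each arc $e$ entering $S$, add $y_e$ times a path as in (a) from $o$ to the head of $e$. For each arc $e$ leaving $S$, add $y_e$ times such a path from the tail of $e$ to $o$. The result is a circulation $h$ in $D[S]$.

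Every nonempty $U\subseteq S\setminus\{o\}$ has $h^-(U)\ge y^-(U)\ge\eta$, and the sets containing $o$ follow by taking complements. Every $L\in\cL$ has $h^-(L)\le3\varphi$. Decomposing $h$ into cycles gives $c(h)\le3\varphi z(S)$. Now apply Theorem~\ref{thm:atsp} to $h/\eta$.
\end{proof}

\section{A Constant-Factor Approximation for Many-visits Constrained Cycle Covers}

In this section we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:round}. We first ignore the requests and consider the relaxation
\begin{equation}\label{eq:lp}
\min\{c(x)\mid x\text{ is a circulation},\ x^-(U)\ge f(U)\text{ for all }U\subseteq V\}.
\end{equation}
Let $\gamma=24\alpha$ if $f$ is proper, and $\gamma=96\alpha+2$ if $f$ is downward monotone.

\begin{lemma}\label{lem:roundorcut}
Given a circulation $x$, one can find in polynomial time either a set $U$ with $x^-(U)<f(U)$, or vertex-disjoint cycles of cost at most $\gamma\cdot c(x)$ that enter every set $U$ with $f(U)=1$. In particular, the integrality gap of~\eqref{eq:lp} is at most $\gamma$.
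\end{lemma}

\begin{proof}
Compute a Gomory--Hu tree for the cut function $U\mapsto\frac12x(\delta(U))=x^-(U)$. For a threshold $\tau$, delete the tree edges of value less than $\tau$, and call the vertex sets of the remaining subtrees \emph{classes}. A set that splits a class has $x^-(U)\ge\tau$. Each side of a deleted edge has $x^-(U)<\tau$. Below we use the constraints of~\eqref{eq:lp} for only $O(n)$ explicit sets, and we return the set if its constraint fails.

\paragraph{Proper functions.}
Take $\tau=1$ and apply Theorem~\ref{thm:round}. Each side of a deleted edge has $f$-value $0$. The complement of a class $A$ is a disjoint union of such sides, so $f(A)=f(V\setminus A)=0$. A set that the cycles do not enter is a union of classes, and therefore has $f$-value $0$.

\paragraph{Downward monotone functions.}
Take $\tau=1/2$ and apply Theorem~\ref{thm:round} to $2x$. We obtain disjoint cycles of total cost at most $48\alpha\cdot c(x)$. Their vertex sets, single vertices included, partition $V$ into \emph{parts}, and each part is a union of classes. Root the tree, and order the classes so that each comes after its descendants. Order the parts by their first classes.

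Let $Q$ be a part with $f(Q)=1$, and let $A$ be its first class. Then $f(A)=1$, so $x^-(A)\ge1$. The union of $A$ and its descendants is entered by less than $1/2$. Hence the arcs from descendants into $A$ have $x$-value more than $1/2$. Their tails lie in parts that precede $Q$.

We round with auxiliary nodes, as Svensson~\cite{Svensson} does. In the circulation $2x$, select portions of these arcs of total value $1$, and subdivide all of them by one new node $a_Q$. The first half of a subdivided arc keeps its cost, and the second half is free. Do this for every part with $f(Q)=1$. By flow integrality, we can compute an integral circulation of cost at most $2c(x)$ that passes through each $a_Q$ exactly once.

This circulation reaches $a_Q$ along the first half of an arc $uv$ and continues to some $v'\in Q$. Replace these two steps by $uv$ and, if $v\ne v'$, the arc $vv'$. The cost of $vv'$ is at most that of the cycle through $Q$. Together with the cycles, the total cost is at most $(48\alpha+2+48\alpha)\,c(x)$.

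Now every part with $f(Q)=1$ is joined to an earlier part. So the first part of each connected component has $f$-value $0$. By monotonicity, every nonempty union of components has $f$-value $0$ too. Shortcutting finishes the proof.
\end{proof}

To add the requests we use a transportation problem, as in the simple algorithm of B\'erczi, Mnich and Vincze~\cite{BMV}.

\begin{algorithm}[h]
\caption{Approximation algorithm for {\sc Many-visits Constrained Cycle Cover}.}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Costs $c$, requests $r$, and a proper or downward monotone function $f$.
\Statex \textbf{Output:} The arc multiplicities of a feasible solution.
\State Find disjoint cycles $X$ of cost at most $\gamma\cdot\OPT$ that enter every $U$ with $f(U)=1$.\label{st:cycles}
\State Let $r'(v)=\max\{r(v)-1,0\}$ if an arc of $X$ enters $v$, and $r'(v)=r(v)$ otherwise.
\State Find a cheapest integral circulation $X'$, loops allowed, that visits each $v$ exactly $r'(v)$ times.\label{st:transport}
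\State \textbf{return} $X+X'$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an integer $B$, consider the points $x\le1$ that are feasible for~\eqref{eq:lp} and satisfy $c(x)\le B$. If $B\ge\OPT$, this polytope is nonempty, since an optimal solution can be shortcut to disjoint cycles. Run the ellipsoid method~\cite{GLS} on it, with Lemma~\ref{lem:roundorcut} in place of a separation oracle. We either obtain cycles of cost at most $\gamma B$ or learn that $\OPT>B$. Binary search over $B$ therefore implements Step~\ref{st:cycles}.

Step~\ref{st:transport} is a transportation problem and takes polynomial time. An optimal solution visits each $v$ at least $r'(v)$ times, and shortcutting its surplus visits shows that $c(X')\le\OPT$. So $X+X'$ is feasible, has the stated numbers of visits, and costs at most $(\gamma+1)\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
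For the multiple TSP, give the depots request $0$, and let $f(U)=1$ if $U$ is nonempty and contains no depot. Each component of the solution contains a depot, whose salesman serves the whole component. For walks with at least $k$ different cities, let $f(U)=1$ if $0<|U|<k$. Both functions are downward monotone. For {\sc Steiner Multicycle}, let $f(U)=1$ if $U$ splits one of the given sets. This function is proper.
\end{proof}

\begin{remark}
Depots may also have opening costs. Use variables $q_v$ for the depots and the constraints $x^-(U)+q(U)\ge1$ for nonempty $U$. Then $2x$ is feasible for the downward monotone function that equals $1$ on the nonempty sets with $q(U)<1/2$. In each component of the rounded solution, open the cheapest depot. This costs at most twice the fractional opening cost, so the ratio remains constant.
\end{remark}

\section{Rounding Circulations with Many Classes}

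In this section we prove Theorem~\ref{thm:round}. Each iteration of the algorithm removes a union of classes. The remaining circulation still satisfies the hypothesis of the theorem for the remaining classes.

Let $R$ be an inclusion-wise minimal nonempty set with $x^-(R)<1/2$. Such a set exists because $x^-(V)=0$, and it splits no class. Suppose that $R\ne V$, and fix a vertex $o\notin R$. For different $u,v\in R$, let $\rho(u,v)=1/2$ if $u$ and $v$ are in the same class, and $\rho(u,v)=1/4$ otherwise. For $U\subseteq V\setminus\{o\}$ define
\[
g(U)=\begin{cases}
\max\{\rho(u,v)\mid u\in U,\ v\in R\setminus U\}&\text{if }U\subseteq R,\\
1&\text{if $U$ splits a class outside $R$},\\
0&\text{otherwise},
\end{cases}
\]
where the maximum of the empty set is $0$. We call $U$ \emph{low} if $\emptyset\ne U\subsetneq R$, and \emph{high} if $g(U)=1$. By the minimality of $R$ and the hypothesis on $x$,
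\begin{equation}\label{eq:slack}
x^-(U)\ge g(U)\ \text{ for all }U,\qquad x^-(U)\ge g(U)+\tfrac14\ \text{ for low }U.
\end{equation}

\begin{lemma}\label{lem:skew}
The function $g$ is skew-supermodular.
\end{lemma}

\begin{proof}
If $U,W\subseteq R$, we are in the standard example on the ground set $R$. If neither set is contained in $R$, use the standard example given by the classes outside $R$. It agrees with $g$ on $U$ and $W$, and it is nowhere larger than $g$. Finally, let $U\subseteq R$ and $W\not\subseteq R$. Then $g(U\cup W)=g(W\setminus U)=g(W)$, and $\max\{g(U\cap W),g(U\setminus W)\}\ge g(U)$.
\end{proof}

We consider the linear program
\begin{equation}\label{eq:weak}
\min\{c(y)\mid y\text{ is a circulation},\ y\le x,\ \tfrac12y(\delta(U))\ge g(U)\text{ for all }U\subseteq V\setminus\{o\}\}.
\end{equation}
Its dual has variables $z_U\ge0$, $\mu_e\ge0$ and $p_v\in\mathbb R$. It maximizes $\sum_Ug(U)z_U-\sum_e\mu_ex_e$ subject to
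\begin{equation}\label{eq:dual}
\tfrac12\sum_{U:\,uv\in\delta(U)}z_U\le c(uv)+\mu_{uv}+p_u-p_v\qquad\text{for all arcs }uv.
\end{equation}
The constraints of~\eqref{eq:weak} can be separated by minimum cut computations. By Lemma~\ref{lem:skew} and Theorem~\ref{thm:uncross}, we can compute an optimal basic solution $y$ and an optimal dual solution whose support $\cL$ is laminar. We may assume that $\cL$ consists of low and high sets only.

Let $D$ be the support of $y$. An arc of $D$ is \emph{neutral} if both its ends lie in $R$ and it crosses no high set of $\cL$. Let $N$ be the digraph of neutral arcs on $R$.

\begin{algorithm}[h]
\caption{Rounding a circulation with many classes.}\label{alg:round}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A partition $\cA$ of $V$ and a circulation $x$ as in Theorem~\ref{thm:round}.
\Statex \textbf{Output:} Cycles such that each class lies on one of them.
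\State Find a minimal nonempty set $R$ with $x^-(R)<1/2$.\label{st:start}
\State If $R=V$, apply Theorem~\ref{thm:atsp} to $2x$, output the cycle, and stop.
\State Solve~\eqref{eq:weak} and its dual, obtaining $y$, $\cL$ and $N$.
\State Output a cycle through each strong component of $N$, computed as in Lemma~\ref{lem:pay}.\label{st:tours}
\State Apply Theorem~\ref{thm:split} to $y$ and $R$. Set $x\gets x'$ and $V\gets V\setminus R$, and go to Step~\ref{st:start}.
\end{algorithmic}
\end{algorithm}

The next lemma shows that the cycles of Step~\ref{st:tours} serve all classes in $R$.

\begin{lemma}\label{lem:small}
Every strong component $S$ of $N$ satisfies $y^-(S)<1/2$ and splits no class.
\end{lemma}

\begin{proof}
Decompose $y$ as in Theorem~\ref{thm:split}, and let $U\in\cL$ be high. Complementary slackness gives $y^-(U)=1$. The set $U$ separates two vertices of a class outside $R$, and their connectivity is still at least $1$ after splitting off. Hence the links that start outside $U$ and end in $U$ have total weight at least $1$. They account for all of $y^-(U)$. So each of them enters $U$ exactly once, and no other link or closed walk of the decomposition enters $U$.

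It follows that every link crosses $U$ at most once, and that the closed walks of the decomposition do not cross $U$. Each of these closed walks therefore lies in $N$, and thus within one strong component.

Suppose that a link visits $S$ twice. The set $S$ is connected by neutral arcs, so it lies on one side of each high set of $\cL$. The part of the link between the two visits crosses each such set an even number of times, and hence never. This part also stays in $R$. So it consists of neutral arcs, and it stays in $S$.

Thus only links enter $S$, each at most once. The links that meet $R$ have total weight $y^-(R)\le x^-(R)<1/2$, so $y^-(S)<1/2$. If $S$ split a class, we would have $y^-(S)\ge g(S)=1/2$.
\end{proof}

\begin{lemma}\label{lem:pay}
Cycles through the strong components of $N$, of total cost at most $24\alpha\,(c(x)-c(y))$, can be found in polynomial time.
\end{lemma}

\begin{proof}
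Let $Z$ be the sum of $z_L$ over the low sets $L\in\cL$.

\paragraph{Bounding the dual variables.}
Multiply~\eqref{eq:dual} by $x_{uv}$ and sum over all arcs. The potentials cancel, so~\eqref{eq:slack} gives
\[
c(x)+\sum_e\mu_ex_e\ \ge\ \sum_Uz_U\,x^-(U)\ \ge\ \sum_Ug(U)z_U+\frac Z4 .
\]
By strong duality, this means
\begin{equation}\label{eq:drop}
Z\le4\,(c(x)-c(y)).
\end{equation}
On the arcs of $D$, inequality~\eqref{eq:dual} is tight, and $\mu\ge0$. Summing it along a closed walk $W$ in $N$ yields
\begin{equation}\label{eq:walk}
c(W)\le\sum_{L\in\cL\text{ low}}z_L\,e_L(W).
\end{equation}
Moreover, $y^-(L)=g(L)\le1/2$ for every low $L\in\cL$.

\paragraph{Making the low sets strong.}
Let $L$ be a minimal low set of $\cL$ that is not strong in $D$. Choose $u\in L$ and $v\in R\setminus L$ with $\rho(u,v)=g(L)$, and let $L'$ be the strong component of $D[L]$ that contains $u$. Then $y^-(L')\ge g(L')\ge g(L)=y^-(L)$. Replace $L$ by $L'$, and move the weight $z_L$ to $L'$.

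By Lemma~\ref{lem:strong}, inequality~\eqref{eq:walk} remains true and $y^-(L')\le1/2$. The value $Z$ does not change. The members of $\cL$ properly contained in $L$ are strong, so each lies in $L'$ or avoids it. Hence the family remains laminar. We repeat this until all low sets are strong.

No high set is contained in $R$. By laminarity, each low set lies on one side of every high set. So all arcs of $D$ inside a low set are neutral, and the set lies in one strong component of $N$.

\paragraph{The cycles.}
Let $S$ be a strong component of $N$, and note that $D[S]=N[S]$. Apply Lemma~\ref{lem:tour}(b) to $S$ and the low sets inside it, with $\varphi=1/2$ and $\eta=1/4$. Its hypotheses hold by~\eqref{eq:walk}, by Lemma~\ref{lem:small}, and because $g\ge1/4$ on all low sets. The cycle through $S$ costs at most $6\alpha z(S)$. The sum over all $S$ is at most $6\alpha Z$, and~\eqref{eq:drop} finishes the proof.
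\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We run Algorithm~\ref{alg:round}. The constraints for high sets give $\lambda_y(u,v)\ge1$ within each class outside $R$. By Theorem~\ref{thm:split}, the hypothesis therefore holds again in the next iteration. Lemma~\ref{lem:small} shows that every removed class lies on one cycle.

\paragraph{Costs and complexity.}
Since $c(x')\le c(y)$, Lemma~\ref{lem:pay} bounds the cost of an iteration by $24\alpha(c(x)-c(x'))$. In the last iteration $R=V$, so $2x$ satisfies the hypothesis of Theorem~\ref{thm:atsp}, and we pay at most $2\alpha\cdot c(x)$. These bounds telescope to at most $24\alpha$ times the cost of the input circulation.

There are at most $n$ iterations. To find $R$, start from $R=V$. For all $u,v\in R$, minimize $x^-(U)$ over the sets with $u\in U\subseteq R\setminus\{v\}$. If some minimum is below $1/2$, pass to that set and repeat.

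The program~\eqref{eq:weak} can be written with coefficients in $\{0,\pm1\}$, and $y$ is basic. So an iteration multiplies the common denominator of $x$ by at most $2^{\mathrm{poly}(n)}$, and all numbers keep polynomial size.
\end{proof}

\section{Open Walks}

For a single $s$-$t$-path, Friggstad and Swamy~\cite{FS} showed that relaxed cut constraints still suffice for rounding. We relax them in order to bound the dual variables. The decomposition below uses a diameter in the way that Traub and Vygen~\cite{TV} use it to choose a backbone.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $V^\circ=V\setminus\{s,t\}$ and $\eta=1/(1+\eps/2)$, and discard the arcs that enter $s$ or leave $t$. Let $y$ be a cheapest $s$-$t$-flow of value $m$ with $\frac12y(\delta(U))\ge\eta$ for all nonempty $U\subseteq V^\circ$, and let $D$ be its support. By Theorem~\ref{thm:uncross}, there is an optimal dual solution $z$ with laminar support $\cL$. Put $Z=\sum_Lz_L$.

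The flow $x$ has slack at least $1-\eta\ge\eps/3$ in every cut constraint. The argument for~\eqref{eq:drop} gives
\[
c(y)\le c(x),\qquad Z\le3c(x)/\eps .
\]
As in Lemma~\ref{lem:pay}, we may assume that the sets of $\cL$ are strong and have $y^-(L)=\eta$; here any strong component can serve as $L'$. Let $\ell(e)$ be the sum of $z_L$ over the sets $L$ that the arc $e$ enters. As in~\eqref{eq:walk}, every closed walk $W$ in $D$ has $c(W)\le\ell(W)$.

\paragraph{Blocks.}
The \emph{blocks} are the maximal sets of $\cL$ and the remaining single vertices of $V^\circ$. Let $z(Q)$ be the total weight of the members of $\cL$ contained in the block $Q$. Lemma~\ref{lem:tour}(b) with $\varphi=\eta$ gives a cycle through $Q$ of cost at most $3\alpha z(Q)$.

Contract the blocks in $D[V^\circ]$, and give the node $Q$ the weight $2z(Q)$. By Lemma~\ref{lem:tour}(a), a path in the contracted digraph lifts to a walk in $D$ between any prescribed vertices of its end blocks. The $\ell$-length of this walk is at most the total weight of the nodes on the path.

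\paragraph{Spines.}
In each strong component $S$ of the contracted digraph, choose an ordered pair of nodes, possibly equal, at maximum node-weighted distance within $S$. The \emph{spine} of $S$ consists of the nodes on two shortest paths between them, one in each direction. Let $w_S$ be its weight. Delete the spine, and recurse on the strong components of the rest of $S$.

Let $\cS$ be the laminar family of all components that occur, viewed as subsets of $V^\circ$. The spines partition the blocks, so $\sum_Sw_S=2Z$. The following hold for every $S\in\cS$.
\begin{enumerate}
\item[(i)] Any two vertices of $S$ are joined by a walk in $D[S]$ of cost at most $2w_S$. Indeed, there are walks of $\ell$-length at most $w_S$ in both directions, and together they form a closed walk.
\item[(ii)] There is a closed walk $H_S$ through all vertices of the spine, of cost at most $(2+\frac32\alpha)w_S$. Lift the two shortest paths and add the cycles through the blocks.
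\item[(iii)] A closed walk in $D$ that meets both $S$ and its complement also meets the spine of some $S'\supsetneq S$. To see this, let $S'$ be the smallest member of $\cS$ that contains the walk. If the walk avoided the spine of $S'$, it would lie in a smaller member. Laminarity gives $S'\supsetneq S$.
\end{enumerate}

\paragraph{Rounding.}
The flow $y/\eta$ has value $(1+\eps/2)m$ and cost at most $\frac32c(x)$, and it enters every $S\in\cS$ by at least $1$. Split arcs into parallel copies as needed, and select for each $S$ entering arcs of total value exactly $1$. Create a node $a_S$, which stands for a fixed vertex $o_S$ of the spine of $S$.

If an arc $uv$ is selected for $S_1\supsetneq\dots\supsetneq S_k$, replace it by the path $u,a_{S_1},\dots,a_{S_k},v$. The first new arc stands for $uv$ followed by a walk in $D[S_1]$ to $o_{S_1}$. An arc leaving $a_S$ stands for a walk in $D[S]$ that starts at $o_S$. Give each new arc the cost of its walk. By (i), the cost of the flow grows by at most $4\sum_Sw_S=8Z$.

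By flow integrality, the new flow is a convex combination of integral flows of value at least $m$ that pass through each $a_S$ exactly once. By Markov's inequality, those of value at most $(1+\eps)m$ have total coefficient at least $1/2$. A minimum cost flow computation therefore finds such an integral flow of cost at most $3c(x)+16Z$. Replace its arcs by the walks they stand for, and add all walks $H_S$. The result $F$ is an integral $s$-$t$-flow that visits all vertices, and
\[
c(F)\le3c(x)+16Z+(4+3\alpha)Z\le(9\alpha+63)\,c(x)/\eps .
\]

\paragraph{Connectivity.}
Decompose the integral flow into $s$-$t$-paths and cycles. If $a_S$ lies on a path, then $H_S$ is connected to $s$. Otherwise $a_S$ lies on a cycle. Its predecessor is a vertex outside $S$, or a node $a_{S'}$ with $S'\supsetneq S$, and in that case $o_{S'}\notin S$. So the cycle stands for a closed walk in $D$ that passes through $o_S$ and leaves $S$. By (iii), it joins $H_S$ to the walk $H_{S''}$ of a strictly larger set $S''$.

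By induction from larger to smaller sets, $F$ is connected. Add one arc $ts$ for each unit of flow, and cut an Euler tour at these arcs. This gives the required walks.
\end{proof}

\section{Discussion}

We have shown that both classes of constrained forest problems of Goemans and Williamson have constant-factor approximations for closed walks in asymmetric metrics. This includes the many-visits multiple TSP with any number of depots. We have not tried to optimize the constants.

In undirected graphs, the primal-dual method extends further, to uncrossable functions~\cite{WGMV}. Theorem~\ref{thm:main} does not extend that far unless $\mathsf P=\mathsf{NP}$. Given a {\sc Set Cover} instance, create for each set a directed cycle of cost $1$ through a common root, with a private copy of each of its elements. Take shortest-path distances as costs. The copies of one element form a group, and we let $f(U)=1$ if $U$ is a nonempty union of groups. This function is uncrossable. A solution of cost $k$ uses at most $k$ of the cycles and meets every group, and every set cover gives a solution. So the problem is $\Omega(\log n)$-hard to approximate~\cite{DS}.

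Two questions remain open. The first is whether a constant ratio is possible with exactly $m$ open walks. The second concerns higher connectivity, where a pair $u,v$ requires $k_{uv}$ arc-disjoint paths in an Eulerian multigraph. Let $x$ solve the natural relaxation. For each $i$, apply Theorem~\ref{thm:round} to $x/2^i$ with the classes of connectivity at least $2^i$, and take $2^{i+1}$ copies of the result. This gives a ratio of $O(1+\log\max k_{uv})$, and we do not know whether a constant is possible.

\end{document}
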